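\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\e}{{\bf e}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\Gn}{\varGamma^{(n)}}
\newcommand{\tF}{\widetilde F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\St}{{\rm St}}

\begin{document}
\title[Congruence for the Duke-Imamoglu-Ikeda lift]{A short proof of Katsurada's congruence for the Duke-Imamoglu-Ikeda lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

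\begin{abstract}
Let $I_n(g)$ be the Duke-Imamoglu-Ikeda lift of weight $k$ attached to a primitive form $f$ of weight $2k-n$. Katsurada showed that, under some indivisibility conditions, a prime dividing the algebraic part of $L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,\Ad)$ makes $I_n(g)$ congruent to an eigenform which is not such a lift. His proof rests on the period relation of Katsurada and Kawamura, which was obtained by a long computation with local Siegel series. We prove the congruence, including the period relation for $n\ge4$, with Parseval's identity in place of that computation.
\end{abstract}

\maketitle

\section{Introduction}

A prime dividing a suitable $L$-value of an elliptic eigenform $f$ often forces a congruence between a lift of $f$ and an eigenform which is not a lift. Doi, Hida and Ishii [D-H-I] studied this for the Doi-Naganuma lift, and Brown [Br] and Katsurada [Ka2] for the Saito-Kurokawa lift. Now let $f$ have weight $2k-n$, with $k$ and $n$ even, let $g$ be a corresponding eigenform in the Kohnen plus space, and let $I_n(g)$ be its Duke-Imamoglu-Ikeda lift to $Sp_n(\Z)$. Up to some side conditions, Katsurada's theorem [Ka3, Theorem 4.7] reads as follows (see [B-K] for a related result).

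\medskip
{\it If a prime ideal divides the algebraic part of $L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,\Ad)$, then modulo this prime $I_n(g)$ has the same eigenvalues as a Hecke eigenform orthogonal to all the lifts} (cf. Theorem 5.4).
\medskip

These $L$-values enter through the formula for $\langle I_n(g),I_n(g)\rangle/\langle g,g\rangle$ conjectured by Ikeda [Ik2]. It is quoted in [Ka3] from Katsurada and Kawamura [K-K], and it is by far the longest part of the whole argument. They pass from $I_n(g)$ to its first Fourier-Jacobi coefficient, and from there to a form of half-integral weight and degree $n-1$. They then determine the Rankin-Selberg series of that form by summing, for every $p$, power series built from the Siegel series of all $p$-adic quadratic forms. The period relations for other groups in [Ka4], [K-K-Y] and [Hig] also rest on an explicit evaluation of local Rankin-Selberg factors. This suggests the following.

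\medskip
{\bf Problem.} {\it Prove the congruence without evaluating any such series.}
\medskip

We do so by working with the Rankin-Selberg series of $I_n(g)$ itself, and only with its residue. As a function of the matrix $T$, the Siegel series is a Fourier series. At a Satake parameter of $f$, the absolute values of its coefficients do not depend on $f$, so Parseval's identity gives its mean square at once. The coefficients of $I_n(g)$ are Siegel series divided by an elementary factor, and this factor produces $L(k,f)$ and the adjoint $L$-values. To compare $I_n(g)$ with $g$ we insert a weight depending on the discriminant of $T$, after which the unknown local integrals cancel. The prime $2$ needs no separate computation.

The passage from the period to the congruence follows the plan of [Ka2] and [Ka3], with two short cuts. The case-by-case construction of quadratic forms in [Ka3] is replaced by a lemma which we need anyway, and Galois representations and Fontaine-Laffaille theory are replaced by the operator $q\,d/dq$. We assume no result of [Ka3] or [K-K], nor the congruence criterion of [Ka2]. Like the earlier proof, we use Ikeda's lifting theorem, B\"ocherer's pullback formula, the mass formula, the Kohnen-Zagier formula, the theorem of Hida and Ribet, and, for $n=2$, the period relation of Kohnen and Skoruppa. These and the other standard facts we need are stated where they are used.

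Section 2 collects facts on Hecke operators, Siegel series and genera. In Section 3 we derive the congruence criterion from the pullback formula. Section 4, which is the new part, proves the period relation, and Section 5 proves the congruence.

\medskip
{\bf Notation.} Throughout, $n$ and $k$ are positive even integers with $k\ge 2n+4$, and $\kappa=k-n/2$. The symmetric and the half-integral matrices of degree $n$ over a ring $A$ are denoted by $S_n(A)$ and $\cH_n(A)$. We put $T[M]={}^tMTM$, and for $T\in\cH_n(\Z)_{>0}$ we let $\varepsilon(T)$ be the order of its stabilizer in $GL_n(\Z)$. The Haar measure $dT$ on $\cH_n(\Z_p)$ has volume $1$. We write $\e(x)=\exp(2\pi\sqrt{-1}x)$, and $\e_p$ for the character of $\Q_p$ which agrees with $\e$ on $\Z[1/p]$. Euler factors carry a subscript $p$. We put
\[
\Gamma_{\bf C}(s)=2(2\pi)^{-s}\Gamma(s),\qquad \tilde\xi(s)=\Gamma_{\bf C}(s)\zeta(s),\qquad v_p=\prod_{j=1}^n(1-p^{-j}),
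\]
\[
\Gamma_n(s)=\pi^{n(n-1)/4}\prod_{j=0}^{n-1}\Gamma(s-j/2),\qquad \omega_n=\prod_{j=1}^n\pi^{-j/2}\Gamma(j/2).
\]
Given a prime ideal $\fP$ of a number field, we fix an extension $\ord_\fP$ of its valuation to $\overline\Q\subset{\bf C}$, and denote its residue characteristic by $p_0$. Integrality, units and congruences refer to this extension, and ``$\fP$ divides $x$'' means $\ord_\fP x>0$.

\section{Siegel modular forms and Siegel series}

Let $\fS_k(\Gn)$ be the space of cusp forms $G=\sum_Tc_G(T)\e(\tr TZ)$ of weight $k$ for $\Gn=Sp_n(\Z)$. We use the measure $(\det Y)^{-n-1}\prod_{i\le j}dx_{ij}dy_{ij}$ on the upper half-space ${\bf H}_n$, where $Y={\rm Im}\,Z$. Petersson products on a subgroup are divided by its index modulo $\pm1$. By Siegel, $\Gn\backslash{\bf H}_n$ has volume
\[
V_n=2\prod_{j=1}^n\pi^{-j}\Gamma(j)\zeta(2j).
\]
By Minkowski, the map $y=\det Y$ carries the measure $d^*Y=(\det Y)^{-(n+1)/2}dY$ on $S_n({\bf R})_{>0}/GL_n(\Z)$ to $V_n'\,dy/y$, where $V_n'=\omega_n\prod_{j=2}^n\zeta(j)$.

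Let ${\bf L}_n'$ be the ring generated over $\Z$ by the Hecke operators $T(p)$ and $T_i(p^2)$, normalized as in [A]. They commute and are self-adjoint. Since $k\ge n+1$, they preserve the $\fP$-integrality of Fourier coefficients, and their eigenvalues $\lambda_G(t)$ are algebraic integers (cf. [Mi]). If $a_G(p)$ is the coefficient of $p^{-s}$ in the standard zeta function $L(s,G,\St)$ of an eigenform $G$, the Satake isomorphism (cf. [A], [Gr]) gives
\begin{equation}\label{satake}
\lambda_G(T_{n-1}(p^2))=p^{n(k-n-1)}\bigl(p^na_G(p)-1\bigr).
\end{equation}

Next put $\Delta_p=\Q_p^\times/(\Q_p^\times)^2$. For $\delta\in\Delta_p$, let $\|\delta\|$ be the $p$-adic absolute value of the discriminant of $\Q_p(\sqrt\delta)/\Q_p$. Let $\chi(\delta)$ be $1$, $-1$ or $0$ if this extension is trivial, unramified quadratic or ramified. For every $p$, including $2$,
\begin{equation}\label{ram}
\sum_{\chi(\delta)=0}\|\delta\|=2/p.
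\end{equation}
For non-degenerate $T\in\cH_n(\Z_p)$, let $\delta(T)$ be the class of $(-1)^{n/2}\det(2T)$, put $\chi=\chi(\delta(T))$, and define $\fe(T)\ge0$ by $|\det(2T)|_p=\|\delta(T)\|p^{-2\fe(T)}$. Every $\delta$ occurs with $\fe(T)=0$: add hyperbolic planes to the norm form of the maximal order of $\Q_p[x]/(x^2-\delta)$.

For $R\in S_n(\Q_p)$ write $[R\Z_p^n+\Z_p^n:\Z_p^n]=p^{\nu(R)}$. The Siegel series is the power series
\[
b_p(T,X)=\sum_{R\in S_n(\Q_p)/S_n(\Z_p)}\e_p(\tr TR)\,(p^{-(n+1)/2}X)^{\nu(R)}.
\]
It does not change when $T$ is replaced by $uT[M]$ with $u\in\Z_p^\times$ and $M\in GL_n(\Z_p)$. We use the following facts ([Ki1], [Ka1], [Sh]). For non-degenerate $T$ it is a polynomial, and
\begin{equation}\label{factor}
b_p(T,X)=\frac{\gamma_p(X)\,X^{\fe(T)}\tF_p(T,X)}{1-\chi p^{-1/2}X},
\end{equation}
\[
\gamma_p(X)=(1-p^{-(n+1)/2}X)\prod_{i=1}^{n/2}(1-p^{1-2i}X^2),
\]
where $X^{\fe(T)}\tF_p(T,X)$ is a polynomial with constant term $1$ and $\tF_p(T,X)=\tF_p(T,X^{-1})$. In particular $\tF_p=1$ if $\fe(T)=0$. For $T=0$ one has the Gindikin-Karpelevich formula
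\begin{equation}\label{GK}
\sum_Rp^{-\nu(R)s}=\frac{\zeta_p(s-n)}{\zeta_p(s)}\prod_{i=1}^{n/2}\frac{\zeta_p(2s-2n+2i-1)}{\zeta_p(2s-2i)}\qquad(s>n).
\end{equation}

\begin{lemma}\label{small}
Let $\fe(T)=1$. Then
\[
\tF_p(T,X)=X+X^{-1}-\chi p^{-1/2}+\sigma p^{1/2},
\]
where $\sigma=0$ if $p$ is odd and $T$ has rank $n-1$ modulo $p$. If the quadratic form $T$ modulo $p$ is equivalent to a non-degenerate form in $n-2$ of the variables, then $\sigma=1$ when that form is split and $\sigma=-1$ otherwise.
\end{lemma}

\begin{proof}
By symmetry $\tF_p=X+X^{-1}+c$. The $R$ with $\nu(R)=1$ are the matrices $ax\,{}^tx/p$ with $a\in{\bf F}_p^\times$ and $0\ne x\in{\bf F}_p^n$, each obtained $p-1$ times. So the coefficient of $X$ in \eqref{factor} gives $c+\chi p^{-1/2}=p^{(n-1)/2}\mathcal G$, where $\mathcal G$ is the mean of $\e(aT[x]/p)$ over ${\bf F}_p^\times\times{\bf F}_p^n$. This mean of Gauss sums is $0$ in the first case and $\pm p^{-(n-2)/2}$ in the second, with the stated sign.
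\end{proof}

Let $d$ be a fundamental discriminant with $(-1)^{n/2}d>0$; we allow $d=1$. A {\it $d$-family} is a collection $(O_p)_p$ of $GL_n(\Z_p)$-orbits in $\cH_n(\Z_p)$ with $\delta=d$ for all $p$ and $\fe=0$ for almost all $p$. We call it {\it coherent} if the product of the Hasse invariants is $1$. The coherent families correspond bijectively to the genera of those $T\in\cH_n(\Z)_{>0}$ for which $(-1)^{n/2}\det(2T)/d$ is a square. Siegel's mass formula, with the local densities expressed through the volumes of the orbits, is
\begin{equation}\label{mass}
\sum_{T'}\frac1{\varepsilon(T')}=2^{1-n}\omega_n\det(2T)^{(n+1)/2}\prod_p\frac{2\,{\rm vol}(O_p)}{v_p},
\end{equation}
where $T'$ runs over the classes in the genus of $T$ (cf. [Ki2]).

\begin{lemma}\label{flip}
If $d\ne1$, there is an involution of the set of $d$-families which exchanges coherent and non-coherent families and preserves ${\rm vol}(O_p)$, $\fe$ and $\tF_p$ for every $p$.
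\end{lemma}

\begin{proof}
Fix a prime $q\mid d$. As $\Q_q(\sqrt d)$ is ramified, some $u\in\Z_q^\times$ has Hilbert symbol $(u,d)_q=-1$. Replace $O_q$ by $uO_q$. Since $n$ is even, this multiplies the Hasse invariant at $q$ by $(u,d)_q$.
\end{proof}

\section{Congruence and denominators of standard zeta values}

We write $G\equiv G'$ for two eigenforms if $\lambda_G(t)\equiv\lambda_{G'}(t)$ modulo $\fP$ for all $t\in{\bf L}_n'$. If this holds for some $G'$ in a Hecke stable subspace $M\subset({\bf C}G)^\perp$, then $\fP$ is called a {\it congruence prime of $G$ with respect to $M$}.

Let $n/2+1\le m\le k/2-n/2-1$, put $l=2m+n$, and put
\[
\Lambda(2m,G)=\frac{L(2m,G,\St)}{\pi^{nk+2m(n+1)-n(n+1)/2}\langle G,G\rangle}.
\]
Let $E$ be the Siegel Eisenstein series of degree $2n$ and weight $l$ with constant term $\zeta(1-l)\prod_{i=1}^n\zeta(1+2i-2l)$. Its Fourier coefficient at a matrix of rank $r$ is an element of $\Z[1/2]$ times $\prod_{r/2<i\le n}\zeta(1+2i-2l)$, multiplied for even $r$ by a value $L(1+r/2-l,\psi)$ with $\psi^2=1$ (cf. [Bo1]). By the theorems of von Staudt-Clausen and Carlitz, these rational numbers are $p$-integral for $p>2l-1$.

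We use B\"ocherer's pullback formula [Bo2] in the following form (see also [B-S]). The polynomial $Q$ is the symbol of his differential operator, divided by the rational constant of the formula, which involves only primes less than $2k$.

\begin{theorem}[B\"ocherer]\label{pull}
There is a polynomial $Q$ on $S_{2n}$ with coefficients in $\Z[1/(2k-1)!]$ such that, for any orthogonal basis $\mathcal B$ of Hecke eigenforms of $\fS_k(\Gn)$,
\[
\sum_{T\in\cH_{2n}(\Z)_{\ge0}}Q(T)c_E(T)\,\e(\tr(T_1Z+T_2Z'))=\sum_{G\in\mathcal B}\Lambda(2m,G)\,G(Z)\,\overline{G(-\overline{Z'})}.
\]
Here $T_1$ and $T_2$ are the diagonal blocks of degree $n$ of $T$.
\end{theorem}

The next criterion is that of [Ka2].

\begin{proposition}\label{crit}
Let $\fP\nmid(2k-1)!$ and $F\in\mathcal B$. If $\Lambda(2m,F)|c_F(A)|^2$ is not $\fP$-integral for some $A$, then $F\equiv G$ for some $G\in\mathcal B$ other than $F$.
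\end{proposition}

\begin{proof}
Taking the $A$-th coefficient in $Z'$ in Theorem \ref{pull}, we see that $H=\sum_G\Lambda(2m,G)\overline{c_G(A)}\,G$ has $\fP$-integral Fourier coefficients. Suppose that for each $G\ne F$ there is $t_G\in{\bf L}_n'$ such that $\lambda_F(t_G)-\lambda_G(t_G)$ is a unit. Then $\prod_{G\ne F}(t_G-\lambda_G(t_G))$ preserves integrality and sends $H$ to a unit multiple of $\Lambda(2m,F)\overline{c_F(A)}\,F$. The $A$-th coefficient gives a contradiction.
\end{proof}

\section{The period of the Duke-Imamoglu-Ikeda lift}

Let $g=\sum c_g(N)\e(N\tau)$ be a Hecke eigenform in the plus space $\fS^+_{\kappa+1/2}(\varGamma_0(4))$, and let $f=\sum c_f(N)\e(N\tau)$ be the corresponding primitive form of weight $2\kappa$. Write
\[
p^{1/2-\kappa}c_f(p)=\lambda_p=\beta_p+\beta_p^{-1}.
\]
By Deligne's theorem $|\beta_p|=1$. The adjoint $L$-function has Euler factors $L_p(s,f,\Ad)=\zeta_p(s)(1-\beta_p^2p^{-s})^{-1}(1-\beta_p^{-2}p^{-s})^{-1}$, and we put
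\[
{\bf L}(s,f,\Ad)=\Gamma_{\bf C}(s)\Gamma_{\bf C}(s+2\kappa-1)L(s,f,\Ad)/\langle f,f\rangle.
\]
For $T\in\cH_n(\Z)_{>0}$ write $(-1)^{n/2}\det(2T)=\fd_T\ff_T^2$ with $\fd_T$ fundamental. Ikeda [Ik1] proved that the numbers
\begin{equation}\label{lift}
c_F(T)=c_g(|\fd_T|)\,\ff_T^{\,k-(n+1)/2}\prod_p\tF_p(T,\beta_p)
\end{equation}
are the Fourier coefficients of a non-zero form $F=I_n(g)\in\fS_k(\Gn)$. It is an eigenform for the Hecke algebra of the pair $(Sp_n(\Q),\Gn)$, and
\begin{equation}\label{std}
L(s,F,\St)=\zeta(s)\prod_{i=1}^nL(s+k-i,f).
\end{equation}

\begin{theorem}[Kohnen-Skoruppa, Katsurada-Kawamura]\label{period}
We have
\[
\frac{\langle F,F\rangle}{\langle g,g\rangle\langle f,f\rangle^{n/2-1}}=2^{1-n-(n-3)\kappa}\,\Gamma_{\bf C}(k)L(k,f)\prod_{i=1}^{n/2-1}{\bf L}(2i+1,f,\Ad)\prod_{i=1}^{n/2}\tilde\xi(2i).
\]
\end{theorem}

For $n=2$ this is the formula of [K-S] for the Saito-Kurokawa lift. We assume $n\ge4$ in the rest of this section.

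Put $b_p(T)=b_p(T,\beta_p)$. The group $S_n(\Q_p)/S_n(\Z_p)$ is the dual of $\cH_n(\Z_p)$, so the definition of $b_p(T)$ is a Fourier series in $T$. Its coefficients have absolute value $p^{-(n+1)\nu(R)/2}$, and are square summable by \eqref{GK}. The partial sums over $\nu(R)\le j$ therefore converge in $L^2$. They also stabilize at $b_p(T)$ for each non-degenerate $T$. Hence Parseval's identity gives
\begin{equation}\label{parseval}
N_p:=\int_{\cH_n(\Z_p)}|b_p(T)|^2dT=\sum_Rp^{-(n+1)\nu(R)}=\prod_{i=1}^{n/2}\frac{\zeta_p(2i-1)}{\zeta_p(n+2i)}.
\end{equation}
Let $\mu$ be the product of the probability measures $\mu_p=N_p^{-1}|b_p(T)|^2dT$ on $\widehat\cH=\prod_p\cH_n(\Z_p)$. We use the same letters for their images under $T\mapsto\delta(T)$ on $\Delta_p$ and on the compact space $\Delta=\prod_p\Delta_p$. For a bounded function $h$ on the classes of positive definite matrices put
\[
\cR(s,h)=\sum_{T\in\cH_n(\Z)_{>0}/GL_n(\Z)}\frac{h(T)\,|c_F(T)|^2}{\varepsilon(T)\det(2T)^{k+s}}.
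\]
If $h$ is a function on $\Delta$, then $h(T)$ means $h(\fd_T)$. The first step says that the matrices $T$, weighted by $|c_F(T)|^2$, are distributed according to $\mu$.

\begin{proposition}\label{dist}
For every continuous function $h$ on $\Delta$,
\[
\lim_{s\to+0}s\,\cR(s,h)=\frac{(2\pi)^{nk}V_n'}{2\Gamma_n(k)V_n}\,\langle F,F\rangle\int h\,d\mu.
\]
\end{proposition}

\begin{proof}
Let $\Pi_p$ be the unitary representation of $Sp_n(\Q_p)$ induced from the character $\beta_p^{\ord_p\det}$ of the Siegel parabolic subgroup. Its Satake parameters are $\beta_pp^{i-(n+1)/2}$ $(1\le i\le n)$, which by \eqref{std} are those of $F$. Restriction to the big Bruhat cell realizes $\Pi_p$ on $L^2(S_n(\Q_p))$. There the unipotent radical acts by translations, and the spherical vector is $\phi_p(R)=(p^{-(n+1)/2}\beta_p)^{\nu(R)}$, whose Fourier transform is $b_p$.

For $\gamma\in Sp_n(\Q)$ the ratio $\langle F|_k\gamma,F\rangle/\langle F,F\rangle$ depends only on the double coset of $\gamma$. It is therefore the eigenvalue of that double coset divided by its degree. The same is true for the vector $\bigotimes_p\phi_p/\|\phi_p\|$, which has the same eigenvalues. Taking for $\gamma$ the translation by $R\in S_n(\Q)$ and using Parseval's identity, we obtain
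\begin{equation}\label{coef}
\langle F(\,\cdot+R),F\rangle=\langle F,F\rangle\int_{\widehat\cH}\prod_p\e_p(\tr T_pR)\,d\mu(T).
\end{equation}

Let first $h$ be a locally constant function on $\widehat\cH$ invariant under $\prod_pGL_n(\Z_p)$. It is a finite linear combination of characters. So $F_h=\sum_Th(T)c_F(T)\e(\tr TZ)$ is a linear combination of rational translates of $F$, hence a cusp form for a congruence subgroup, and $\langle F_h,F\rangle=\langle F,F\rangle\int h\,d\mu$ by \eqref{coef}. The mean of the bounded function $(\det Y)^kF_h\overline F$ over ${\rm Re}\,Z$ modulo $1$ is
\[
\Psi(Y)=(\det Y)^k\sum_Th(T)|c_F(T)|^2e^{-4\pi\tr TY}.
\]
We now use the equidistribution of expanding horospheres, a standard consequence of mixing (cf. [K-M, \S2.2]): the mean of a bounded continuous function on a congruence quotient of ${\bf H}_n$ over the torus ${\rm Im}\,Z=yY$ tends, as $y\to0$, to its mean over the quotient. Thus $\Psi(yY)\to\langle F_h,F\rangle/V_n$ for every $Y$. Termwise integration gives
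\[
\int_{S_n({\bf R})_{>0}/GL_n(\Z)}\Psi(Y)(\det Y)^sd^*Y=2(2\pi)^{-n(k+s)}\Gamma_n(k+s)\,\cR(s,h).
\]
The integral converges absolutely for large $s$, so the part $\det Y\ge1$ stays bounded as $s\to+0$. The part $\det Y\le1$ converges for $s>0$, and by bounded convergence $s$ times it tends to $V_n'\langle F_h,F\rangle/V_n$. This proves the formula for such $h$.

Since $s\cR(s,1)$ is bounded near $0$, the formula passes to uniform limits. So it remains to treat a function on $\Delta$ which depends on a finite set $S$ of primes. It is locally constant on $\widehat\cH$ outside the set where $p^j\mid\det(2T_p)$ for some $p\in S$. The formula already holds for the characteristic function of that set, and its measure tends to $0$ as $j\to\infty$.
\end{proof}

The second step is to collect the terms of $\cR(s,h)$ with the same discriminant. This use of the mass formula follows [I-S] and [K-K]. For $\delta\in\Delta_p$ and $s\ge0$ put
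\[
w_p(\delta,s)=\frac2{v_p\|\delta\|}\int_{\delta(T)=\delta}|\tF_p(T,\beta_p)|^2p^{-2\fe(T)s}dT.
\]
This is positive, and by \eqref{factor} and \eqref{parseval} it is finite and continuous in $s$. We shall not evaluate it. We need only a bound, which again comes from \eqref{parseval}.

\begin{lemma}\label{tail}
We have $w_p(\delta,s)=1+O(p^{-3/2})$ uniformly in $\delta$ and $s\ge0$. Hence $W=\prod_pw_p$ is a positive continuous function on $\Delta\times[0,1]$.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd. Put $z=1/p$ and $j=\ord_p\det T$, and let $r$ be the corank of $T$ modulo $p$. The proportion of invertible matrices in $S_a({\bf F}_p)$ is $\prod_{i\le a,\ i\text{ odd}}(1-z^i)$. Counting the possible radicals, we find that the sets $r=0,1,2$ have volumes $(1-z)(1+O(z^3))$, $z(1+O(z^3))$ and $z^3(1+O(z))$. After a unimodular block of degree $n-r$ is split off, the remaining block is uniformly distributed in $pS_r(\Z_p)$. With \eqref{factor} and Lemma \ref{small}, this gives the following table.
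\[
\begin{array}{c|l|l}
(j,r)&\text{volume}&|b_p(T)|^2\\ \hline
(0,0)&(1-z)(1+O(z^3))&1+z+\chi\lambda_pz^{1/2}+O(z^{5/2})\\
(1,1)&z(1-z)(1+O(z^3))&1+(2-\lambda_p^2)z+O(z^2)\\
(2,1)&z^2(1+O(z))&\lambda_p^2+O(z^{1/2})\\
(2,2)&z^3(1+O(z))&z^{-1}+O(z^{-1/2})
\end{array}
\]
By the orders of the finite orthogonal groups, the first set is divided between $\chi=\pm1$ in the proportions $(1\pm z^{n/2})/2$. The second is divided equally between the two ramified classes. So, up to $O(z^{5/2})$, the four rows contribute
\[
(1-z^2)+\bigl(z+(1-\lambda_p^2)z^2\bigr)+\lambda_p^2z^2+z^2=1+z+z^2
\]
to $N_p$. But $N_p=1+z+z^2+O(z^3)$ by \eqref{parseval}. Therefore
\[
\int_{j\ge3}|b_p(T)|^2dT=O(z^{5/2}),\qquad\int_{j\ge2}|b_p(T)|^2dT=O(z^2),
\]
and by \eqref{factor} the same bounds hold with $\tF_p$ in place of $b_p$. If $\delta$ is unramified, then $j$ is even and $\|\delta\|=1$. If it is ramified, then $j$ is odd and $\|\delta\|=z$. Since $v_p=(1-z)(1+O(z^2))$, in both cases the part $j\le1$ of $w_p$ is $1+O(z^2)$, and the rest is $O(z^{3/2})$.
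\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
Put $a(d,s)=|c_g(|d|)|^2|d|^{-\kappa-1/2-s}$. By \eqref{lift}, \eqref{mass} and $\prod_p|d|_p=|d|^{-1}$, the genus attached to a coherent $d$-family contributes
\[
2^{1-n}\omega_n\,h(d)\,a(d,s)\prod_p\frac2{v_p|d|_p}\int_{O_p}|\tF_p(T,\beta_p)|^2p^{-2\fe(T)s}dT
\]
to $\cR(s,h)$. The sum of the last product over all $d$-families is $W(d,s)$. If $d\ne1$, the coherent ones give half of it by Lemma \ref{flip}, and if $d=1$ they give at most $W(1,s)$. Thus, as $s\to+0$,
\begin{equation}\label{Fside}
\cR(s,h)=2^{-n}\omega_n\sum_da(d,s)\,h(d)\,W(d,s)+O(1).
\end{equation}

On the side of $g$, put $z=1/p$, $x_j=p^{j(1/2-\kappa)}c_f(p^j)$ and $x_{-1}=0$. The Hecke relations between $c_g(|d|N^2)$ and $c_g(|d|)$ (cf. [K-Z]) give
\begin{equation}\label{gside}
\sum_{N\ge1}\frac{|c_g(N)|^2}{N^{\kappa+1/2+s}}=\sum_da(d,s)\,U(d,s),
\end{equation}
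where
\[
U=\prod_pu_p,\qquad u_p(\delta,s)=\sum_{j\ge0}\bigl(x_j-\chi(\delta)z^{1/2}x_{j-1}\bigr)^2z^{2j(1+s)}=1+O(z^2).
\]
So $U$ is also positive and continuous on $\Delta\times[0,1]$. We now choose
\[
h(\delta)=U(\delta,0)/W(\delta,0).
\]
Then $h(d)W(d,s)/U(d,s)\to1$ uniformly in $d$. Comparing \eqref{Fside} with \eqref{gside}, whose residue at $s=0$ is given by Rankin's formula, and using Proposition \ref{dist}, we get
\begin{equation}\label{compare}
\frac{(2\pi)^{nk}V_n'}{2\Gamma_n(k)V_n}\langle F,F\rangle\int h\,d\mu=2^{-n}\omega_n\cdot\frac3\pi\cdot\frac{(4\pi)^{\kappa+1/2}}{\Gamma(\kappa+1/2)}\langle g,g\rangle.
\end{equation}

It remains to find $\int h\,d\mu=\prod_p\sum_\delta u_p(\delta,0)\mu_p(\delta)/w_p(\delta,0)$. The same unknown integral occurs in $\mu_p(\delta)$ and in $w_p(\delta,0)$, and by \eqref{factor} it cancels:
\[
\frac{\mu_p(\delta)}{w_p(\delta,0)}=\frac{v_p|\gamma_p(\beta_p)|^2}{N_p}\cdot\frac{\|\delta\|}{2\,|1-\chi(\delta)z^{1/2}\beta_p|^2}.
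\]
Put $P=(1-z^2)((1+z^2)^2-\lambda_p^2z^2)$. The recursion $x_{j+1}=\lambda_px_j-x_{j-1}$ gives $\sum x_j^2z^{2j}=(1+z^2)/P$ and $\sum x_jx_{j-1}z^{2j}=\lambda_pz^2/P$. Hence, by \eqref{ram},
\begin{align*}
\sum_\delta\frac{\|\delta\|\,u_p(\delta,0)}{2\,|1-\chi(\delta)z^{1/2}\beta_p|^2}
&=\frac1P\Bigl(z(1+z^2)+\frac12\sum_\pm\frac{(1+z^2)(1+z^3)\pm2\lambda_pz^{5/2}}{1+z\pm\lambda_pz^{1/2}}\Bigr)\\
&=\frac{1+z}{(1-z)((1+z)^2-\lambda_p^2z)}=(1+z)L_p(1,f,\Ad).
\end{align*}
By the definition of $\gamma_p$,
\[
|\gamma_p(\beta_p)|^2=L_p(k,f)^{-1}\prod_{i=1}^{n/2}\frac{\zeta_p(2i-1)}{L_p(2i-1,f,\Ad)}.
\]
Inserting \eqref{parseval} and multiplying over $p$, we find
\[
\int h\,d\mu=\frac{\prod_{i=1}^{n/2}\zeta(n+2i)}{\mathcal L\,\zeta(2)\prod_{j=2}^n\zeta(j)},\qquad\mathcal L=L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,\Ad).
\]
With the values of $V_n$ and $V_n'$, equation \eqref{compare} becomes
\[
\frac{\langle F,F\rangle}{\langle g,g\rangle}=\frac{2^{1-n}\pi(4\pi)^{\kappa+1/2}\,\Gamma_n(k)}{(2\pi)^{nk}\,\Gamma(\kappa+1/2)}\;\mathcal L\prod_{j=1}^n\frac{\Gamma(j)}{\pi^j}\prod_{i=1}^{n/2}\zeta(2i).
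\]
This is the assertion, because the duplication formula gives
\[
\frac{\Gamma_n(k)}{\Gamma(\kappa+1/2)}=\pi^{n(n-1)/4}\Gamma(k)\prod_{i=1}^{n/2-1}2^{1-2\kappa-2i}\sqrt\pi\,\Gamma(2\kappa+2i).\qedhere
\]
\end{proof}

{\bf Remark.} The model of $\Pi_p$ on $L^2(S_n(\Q_p))$ is classical. Comparing a Petersson norm with local inner products written through Fourier coefficients is familiar for generic representations (cf. [L-M]), and \eqref{parseval} plays the part of the norm of the spherical vector in a Kirillov model.

\section{Congruence between lifts and non-lifts}

We return to arbitrary even $n\ge2$. To speak of congruences for all of ${\bf L}_n'$ we need the following lemma. The proof is that of [Ka3], except that the eigenvalue is not computed.

\begin{lemma}\label{eigen}
The form $F=I_n(g)$ is an eigenform of every $T(p)$, and hence of ${\bf L}_n'$.
\end{lemma}

\begin{proof}
In weight $l$, the $T$-th coefficient of $G|T(p)$ is a finite sum $p^{nl}\sum_Ma_M(\det M)^{-l}c_G(p^{-1}T[M])$. Here the $M$ are integral matrices whose determinants are powers of $p$, and neither they nor the $a_M$ depend on $l$ (cf. [A]). Passing from $T$ to $p^{-1}T[M]$ multiplies $\ff_T$ by $p^{-n/2}\det M$, and changes neither $\fd_T$ nor $\tF_q$ for $q\ne p$. So on coefficients of the shape \eqref{lift}, the operator $T(p)$ replaces $\tF_p(T,X)$ by $p^{nl/2}\Phi(T,X)$, with a Laurent polynomial $\Phi$ independent of $l$.

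For large even $l$, the coefficients at $T>0$ of the Siegel Eisenstein series of degree $n$ are non-zero and have this shape, with $q^{l-(n+1)/2}$ in place of $\beta_q$ (cf. [Ik1]). That series is an eigenform. Hence
\[
\Phi(T,X)\tF_p(T_0,X)=\Phi(T_0,X)\tF_p(T,X)\qquad(T,T_0>0)
\]
for infinitely many $X$, and so identically. Put $X=\beta_p$ and choose $T_0$ with $c_F(T_0)\ne0$.
\end{proof}

\begin{lemma}\label{unit}
Let $\fP\nmid(2k-1)!$, and let $D$ be a fundamental discriminant with $(-1)^{n/2}D>0$. Then $c_F(A)$ is a $\fP$-unit times $c_g(|D|)$ for some $A$.
\end{lemma}

\begin{proof}
If $\det(2A)=|D|$, then $c_F(A)=c_g(|D|)$. For $D\ne1$ such an $A$ exists, since there is a $D$-family with $\fe=0$ everywhere, and by Lemma \ref{flip} there is a coherent one. For $D=1$ and $8\mid n$, an even unimodular lattice gives one.

There remains $D=1$ and $n\equiv4\bmod8$. For a prime $q$, let $A_q$ be the sum of $(n-4)/8$ copies of the form $E_8$ and the norm form of a maximal order in the definite quaternion algebra of discriminant $q$. Then $\det(2A_q)=q^2$, and modulo $q$ the form is non-split in $n-2$ variables. By Lemma \ref{small},
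\[
c_F(A_q)=c_g(1)\bigl(c_f(q)-q^{\kappa-1}-q^\kappa\bigr).
\]
Suppose that $\fP$ divides the last factor for every $q$. The Hecke relations then give $c_f(N)\equiv N^{\kappa-1}\sigma_1(N)$ for all $N$. In other words
\[
-24f\equiv\theta^{\kappa-1}E_{p_0+1},\qquad\theta=(2\pi\sqrt{-1})^{-1}d/d\tau,
\]
where $E_{p_0+1}$ is the elliptic Eisenstein series with constant term $1$. Recall that the filtration of a form modulo $p_0$ is the least weight in which it occurs. The series $E_{p_0+1}$ has filtration $p_0+1$, and $\theta$ raises a filtration prime to $p_0$ by exactly $p_0+1$ ([Sw]). As $\kappa<p_0$, the right side has filtration $\kappa(p_0+1)$. This is impossible, since $f$ has weight $2\kappa$.
\end{proof}

Let $K$ be a number field containing the eigenvalues of all primitive forms of weight $2\kappa$ and level $1$, and let $\fP\nmid(2k-1)!$ be a prime ideal of $K$. Consider the parabolic cohomology of $SL_2(\Z)$ with values in the homogeneous polynomials of degree $2\kappa-2$ over the local ring of $K$ at $\fP$. Each of the two eigenspaces of complex conjugation in its $f$-part is free of rank one. The Eichler-Shimura periods $\Omega_\pm$ are defined by writing the two components of the class of $f(\tau)(X-\tau Y)^{2\kappa-2}d\tau$ as $\Omega_\pm$ times generators. For a primitive character $\psi$ with Gauss sum $G(\psi)$ and $1\le j\le2\kappa-1$, the number
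\[
{\bf L}(j,f,\psi)=\frac{\Gamma(j)L(j,f,\psi)}{G(\psi)(2\pi\sqrt{-1})^j\,\Omega_\pm},\qquad\pm1=(-1)^{j-1}\psi(-1),
\]
is algebraic. We omit $\psi$ when it is trivial. The following is known from [Hi1], [Hi2] and [Ri] (see also [Hi3]).

\begin{theorem}[Hida, Ribet]\label{HR}
The number $\eta=\langle f,f\rangle/(\Omega_+\Omega_-)$ is algebraic and $\fP$-integral. It is divisible by $\fP$ if $f$ is congruent modulo $\fP$ to another primitive form of weight $2\kappa$ and level $1$.
\end{theorem}

Let $\fS_k(\Gn)^*$ be the span of all the Duke-Imamoglu-Ikeda lifts, and let $\chi_D$ be the Kronecker character of $D$. Put $C_{k,2}=1$, and for $n\ge4$ put $C_{k,n}=\prod_{q\le(2k-n)/12}(1+q+\dots+q^{n-1})$, the product being over primes.

\begin{theorem}[Katsurada]\label{main}
Let $k\ge2n+4$, and let $\fP$ be a prime ideal of $K$ with the following properties.
\begin{enumerate}
\item $\fP$ divides ${\bf L}(k,f)\prod_{i=1}^{n/2-1}{\bf L}(2i+1,f,\Ad)$.
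\item For some integer $m$ with $n/2+1\le m\le k/2-n/2-1$ and some fundamental discriminant $D$ with $(-1)^{n/2}D>0$, the prime $\fP$ divides neither $D\,(2k-1)!$ nor
\[
\tilde\xi(2m)\,{\bf L}(k-n/2,f,\chi_D)\prod_{i=1}^n{\bf L}(2m+k-i,f).
\]
\end{enumerate}
Then $\fP$ is a congruence prime of $I_n(g)$ with respect to $({\bf C}I_n(g))^\perp$. Suppose in addition that
\begin{enumerate}
\item[(3)] $\fP$ does not divide $C_{k,n}\,\eta$.
\end{enumerate}
Then it is a congruence prime of $I_n(g)$ with respect to $(\fS_k(\Gn)^*)^\perp$.
\end{theorem}

In [Ka3] the two quantities in (2) are printed as one product; the proof there uses the condition in the form given here.

\begin{proof}
Write $x\sim y$ if $x$ is a $\fP$-unit times $y$, and take $A$ as in Lemma \ref{unit}. In \eqref{std} at $s=2m$, half of the integers $2m+k-i$ are even. Also $2m+\sum_i(2m+k-i)$ is the exponent of $\pi$ in $\Lambda(2m,F)$. Hence
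\[
\Lambda(2m,F)|c_F(A)|^2\sim\tilde\xi(2m)\prod_{i=1}^n{\bf L}(2m+k-i,f)\cdot\frac{(\Omega_+\Omega_-)^{n/2}|c_g(|D|)|^2}{\langle F,F\rangle}.
\]
We insert Theorem \ref{period} and the formula of Kohnen and Zagier [K-Z],
\[
\frac{|c_g(|D|)|^2}{\langle g,g\rangle}=\frac{\Gamma(\kappa)|D|^{\kappa-1/2}L(\kappa,f,\chi_D)}{\pi^\kappa\langle f,f\rangle}.
\]
Both ${\bf L}(\kappa,f,\chi_D)$ and ${\bf L}(k,f)$ are defined with $\Omega_-$, so we obtain
\[
\Lambda(2m,F)|c_F(A)|^2\sim\frac{\tilde\xi(2m)\,{\bf L}(\kappa,f,\chi_D)\prod_{i=1}^n{\bf L}(2m+k-i,f)}{{\bf L}(k,f)\prod_{i=1}^{n/2-1}{\bf L}(2i+1,f,\Ad)\cdot\eta^{n/2}\prod_{i=1}^{n/2}\tilde\xi(2i)}.
\]
Here $\eta$ and the numbers $\tilde\xi(2i)=|B_{2i}|/2i$ are $\fP$-integral. By (1) and (2) the right side has negative valuation.

The lifts of the different primitive forms are Hecke eigenforms by Lemma \ref{eigen}, and they are mutually orthogonal by \eqref{std}. Complete them to an orthogonal basis $\mathcal B$ of eigenforms. By Proposition \ref{crit}, $F\equiv G$ for some other $G\in\mathcal B$. This proves the first assertion.

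Now assume (3), so that $C_{k,n}$ and $\eta$ are units. It suffices to show that $G$ is not the lift of a primitive form $f'\ne f$. Suppose that it is, and let $q\le2\kappa/12$ be a prime; it is a $\fP$-unit. If $n=2$, then $\lambda_F(T(q))=c_f(q)+q^{k-1}+q^{k-2}$ (cf. [E-Z, \S6]). If $n\ge4$, we use \eqref{satake}, in which
\[
a_F(q)=1+q^{1-k}(1+q+\dots+q^{n-1})\,c_f(q)
\]
by \eqref{std}. In both cases $F\equiv G$ gives $c_f(q)\equiv c_{f'}(q)$. So $c_f(N)\equiv c_{f'}(N)$ for all $N\le2\kappa/12$, and then for all $N$ by Sturm's bound [St]. By Theorem \ref{HR}, $\fP$ divides $\eta$, a contradiction.
\end{proof}

\end{document}
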